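\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Hc}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial_x}
\newcommand{\lo}{^{\mathrm{lo}}}
\newcommand{\hi}{^{\mathrm{hi}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The exact range of analytic well-posedness for the Hirota--Satsuma system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every dispersion ratio $a\ne0$, we determine all pairs $(k,s)$ for which the Hirota--Satsuma system is analytically locally well-posed in $H^k(\R)\times H^s(\R)$. This settles every borderline case left open by Deiga, as well as the case of equal dispersions. For $a=-1/8$, a cubic null structure lowers the threshold for the second component from $s=-3/4$ to $s=-1$, which disproves a conjecture of Deiga.
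\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem and literature review}
We consider the system
\begin{equation}\label{HS}\tag{H-S}
u_t+au_{xxx}=\beta\p(u^2)+\gamma\p(v^2),\qquad v_t+v_{xxx}=\theta uv_x
\end{equation}
on the line, with data $(u_0,v_0)\in H^k\times H^s$. Here $a\in\R\setminus\{0\}$ and $\beta,\gamma,\theta\in\mathbb C\setminus\{0\}$. Hirota and Satsuma \cite{HS} introduced it as a model for two interacting long waves. Put
\[
\kappa_a=-\tfrac34\ \text{ if } a<\tfrac14\text{ or }a=1,\qquad \kappa_{1/4}=\tfrac34,\qquad \kappa_a=0\ \text{ otherwise}.
\]

The first results \cite{Feng,AC} concerned $k=s$. On this diagonal, Yang and Zhang \cite{YZ} obtained analytic local well-posedness (LWP) for $s>-3/4$ if $a<1/4$, for $s>0$ if $a=1$, and for $s\ge\kappa_a$ otherwise. They asked whether $s=-3/4$ can be reached and whether their thresholds are optimal. For the KdV equation, that endpoint is treated in \cite{CCT,Guo,Kish}.

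The strongest result known to us is due to Deiga \cite{D}. For $a\neq1$, it gives analytic LWP in the region $\mathcal A_a$ defined by
\begin{align*}
&k>-\tfrac34,\quad \max\{-\tfrac34,\tfrac k2-\tfrac34,k-2\}<s<k+3 &&(a<\tfrac14),\\
&k\ge\kappa_a,\quad 2s\ge k+\kappa_a,\quad k-2<s<k+3&&(a\ge\tfrac14).
\end{align*}
It also shows that the flow is not $C^3$ outside $\overline{\mathcal A_a}$, provided $a\ne-1/8$, and conjectures that this proviso is unnecessary \cite[Remark 1.2]{D}. Three matters thus remained open: the boundary of $\mathcal A_a$, the value $a=-1/8$, and the value $a=1$. For the Schr\"odinger--KdV system, the analogous region was studied in \cite{CLS}, and its boundary in \cite{BCZ}.

\subsection{Main results}
Define $\W_a\subset\R^2$ by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|c|}\hline
$a$& Conditions on $(k,s)$& Points removed\\\hline
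$a<\frac14$, $a\ne-\frac18$&$k\ge-\frac34$, \ $\max\{-\frac34,\frac k2-\frac34,k-2\}\le s\le k+3$&$(\frac52,\frac12)$\\\hline
$a=-\frac18$&$k\ge-\frac34$, \ $\max\{-1,\frac k2-\frac34,k-2\}\le s\le k+3$&$(\frac52,\frac12)$, $(-\frac12,-1)$\\\hline
$a\ge\frac14$, $a\ne1$&$k\ge\kappa_a$, \ $\max\{\frac{k+\kappa_a}2,k-2\}\le s\le k+3$&none\\\hline
$a=1$&$k\ge-\frac34$, \ $|k|\le s\le k+2$&none\\\hline
\end{tabular}
\end{center}

\begin{theorem}[LWP]\label{main}
Let $a\neq0$ and $(k,s)\in\W_a$. For each $R>0$ there are $T>0$ and an analytic map from the open ball of radius $R$ in $H^k\times H^s$ into $C([0,T];H^k\times H^s)$ with the following property. It sends each datum in $H^\infty\times H^\infty$ to the unique solution of \eqref{HS} in $C([0,T];H^\infty\times H^\infty)$.
\end{theorem}

By density, this is the only continuous extension of the smooth flow. We call \eqref{HS} \emph{$C^n$-ill-posed} if, for every $T>0$, no $C^n$ map from a neighborhood of $0$ in $H^k\times H^s$ to $C([0,T];H^k\times H^s)$ extends the smooth flow.

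\begin{theorem}[Ill-posedness]\label{ill}
If $a\neq0$ and $(k,s)\notin\W_a$, then \eqref{HS} is $C^3$-ill-posed in $H^k\times H^s$. At the removed points it is $C^2$-ill-posed.
\end{theorem}

\begin{remark}
For $a\notin\{-1/8,1\}$, the set $\W_a$ is $\overline{\mathcal A_a}$, less one corner when $a<1/4$. The set $\W_{-1/8}\setminus\overline{\mathcal A_{-1/8}}$ has nonempty interior and contains $(-3/4,-1)$, so the conjecture of \cite{D} is false. On the diagonal, the theorems answer Questions 1.1 and 1.2 of \cite{YZ} for \eqref{HS}. We do not address merely continuous flows outside $\W_a$.
\end{remark}

The global results of \cite{YZ,D} exclude $a=1$. Since $(0,0)\in\W_1$, we also obtain:

\begin{corollary}[GWP]\label{gwp}
Let $a=1$, $\beta,\gamma,\theta\in\R$ and $\gamma\theta<0$. For real data, \eqref{HS} is globally well-posed in $L^2\times L^2$.
\end{corollary}

\subsection{Overview of the method}
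Two waves with dispersion coefficients $c_1,c_2$ force an equation with coefficient $c_0$ through the phase
\[
\Phi=c_1\xi_1^3+c_2\xi_2^3-c_0\xi^3,\qquad \xi=\xi_1+\xi_2 .
\]
For $\p(u^2)$ it equals $-3a\xi\xi_1\xi_2$. For $\p(v^2)$ and $uv_x$ it equals, respectively,
\begin{equation}\label{phase}
\Phi^u=\xi\,q(\xi_1,\xi_2),\qquad \Phi^v=-\xi_1q(\xi,-\xi_2),\qquad q(x,y):=x^2-xy+y^2-a(x+y)^2 .
\end{equation}
The form $q$ is positive definite if $a<1/4$, is a square if $a=1/4$, and has two distinct real factors if $a>1/4$.

Let $d=0$ if $a=1$ and $d=1$ otherwise. We split $\W_a$ into
\[
\W_a^-=\W_a\cap\{s<k\},\quad \W_a^0=\W_a\cap\{k\le s\le k+1+\tfrac{3d}4\},\quad \W_a^+=\W_a\cap\{s>k+1+\tfrac{3d}4\}.
\]
In $\W_a^0$ we iterate the Duhamel formula in a modified Bourgain space \cite{B93}. The use of $L^2_xL^\infty_t$ to reach regularity $-3/4$ comes from Guo \cite{Guo}. Altering the weight at large modulation is an idea of Bejenaru and Tao \cite{BT}; see also \cite{Kish}. In $\W_a^\pm$ we first apply a normal form \cite{Sh}, as in \cite{CLS,BCZ,D}. The one used in $\W_a^+$ is essentially that of \cite{D}. The one used in $\W_a^-$ is truncated in time frequency.

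For $a<1/4$, eliminating $\p(v^2)$ creates a cubic term in the equation for $v$. Its symmetrized symbol is a multiple of
\begin{equation}\label{m}
\mathfrak m=\frac13\Big(\frac{\xi_1}{q(\xi_2,\xi_3)}+\frac{\xi_2}{q(\xi_1,\xi_3)}+\frac{\xi_3}{q(\xi_1,\xi_2)}\Big),\qquad \mathfrak m(1,1,-1)=-\frac{1+8a}{9(1-4a)}.
\end{equation}
The vanishing of this number at $a=-1/8$ was noticed in \cite{D}, where it spoils a counterexample. We show that it makes $\mathfrak m$ a combination of null forms.

Section 2 introduces the spaces, and Section 3 treats $\W_a^0$. The normal forms are set up in Section 4 and estimated in Section 5. Section 6 proves Theorem \ref{ill}.

\smallskip
\noindent\emph{Further notation.} We write $x_\pm=\max\{\pm x,0\}$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R^2)}$, $L_c=\partial_t+c\p^3$ and $S_c(t)=e^{-ct\p^3}$, where always $c\in\{a,1\}$. The numbers $N,M,K,H,\mu,\nu\ge1$ are dyadic. We fix a small $\eta=\eta(a)$ and then a much smaller $\delta=\delta(a)$, and $M\ll N$ means $M\le\delta N$. Frequencies with maximum $N$ are \emph{comparable} if all are at least $\delta N/8$.

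\section{Preliminaries}

Let $\varphi\in C_c^\infty([-2,2])$ be even, with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Let $P_N$ and $Q_\mu$ be the associated inhomogeneous dyadic decompositions in $\xi$ and in the modulation $\tau-c\xi^3$. We write $u_N=P_Nu$. A function \emph{has frequency $N$} if its Fourier support lies in that of $P_N$, and $\tilde P_N$ is the sharp projection onto this set. Let $T_H$ have symbol $\varphi(\tau/(C_aH^3))$, where $C_a=100(1+|a|)$. At frequencies $N\le H$, we have $|\tau-c\xi^3|\sim|\tau|$ on the support of $1-T_H$.

For functions in $C_b(\R;L^2)$ of frequency $N$, set
\begin{gather*}
\|g\|_{X_c}=\sum_\mu\mu^{1/2}\|Q_\mu g\|_2,\qquad
\|r\|_{R_N}=\|r\|_{L^2_xL^\infty_t}+N^{3/2}\|r\|_2+N^{1/2}\sup_{H\ge N}H\|(1-T_H)r\|_2,\\
\|f\|_{Z_{c,N}}=\inf_{f=g+r}\big(\|g\|_{X_c}+\|r\|_{R_N}\big).
\end{gather*}
We call $f$ \emph{normalized}, with dispersion $c$, if $\|f\|_{Z_{c,N}}\ls1$. Forcing terms of frequency $N$ are measured by
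\[
\|F\|_{Y}=\|F\|_{Y_{c,N}}=\|Q_1F\|_2+\|L_c^{-1}Q_{>1}F\|_{Z_{c,N}} .
\]
The spaces $Z^k_c\subset C_b(\R;H^k)$ and $Y^k_c$ are the $\ell^2$ sums of these, with weight $N^k$. Define
\[
I_cF=L_c^{-1}Q_{>1}F+\varphi(t)\Big(\int_0^tS_c(t-t')Q_1F(t')\,dt'-S_c(t)(L_c^{-1}Q_{>1}F)(0)\Big).
\]
Then $I_cF(0)=0$, and $L_cI_cF=F$ for $|t|\le1$. The second summand $h$ satisfies
\begin{equation}\label{I}
\|h\|_{L^2_tH^k}+\|L_ch\|_{L^2_tH^k}\ls\|F\|_{Y^k_c}.
\end{equation}
The same bound holds for $h=\varphi(t)S_c(t)\phi$, with $\|\phi\|_{H^k}$ on the right. In particular, $I_c:Y^k_c\to Z^k_c$ is bounded.

\begin{lemma}\label{lin}
Let $f$ be normalized, of frequency $N$. For $\nu\ls N^3$ and $H\ge N$,
\begin{gather}
\|f\|_2+\|f\|_{L^\infty_tL^2_x}+N\|f\|_{L^\infty_xL^2_t}+N^{-1/4}\|f\|_{L^4_xL^\infty_t}+N^{1/8}\|f\|_4\ls1,\label{Z1}\\
\|Q_{\le\nu}f\|_{X_c}+\nu^{1/2}\|Q_{>\nu}f\|_2+N^{1/2}H\|(1-T_H)f\|_2\ls1.\label{Z2}
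\end{gather}
\end{lemma}

\begin{proof}
The bound \eqref{Z2} follows from the definitions. For the $R_N$ part, \eqref{Z1} follows from the inequalities of Bernstein and H\"older. Any $g\in X_c$ can be written as
\begin{equation}\label{transfer}
g=\int e^{i\lambda t}S_c(t)\phi_\lambda\,d\lambda,\qquad\int\|\phi_\lambda\|_{L^2}\,d\lambda\ls\|g\|_{X_c}.
\end{equation}
It therefore inherits the estimates $\|\p S_c\phi\|_{L^\infty_xL^2_t}\ls\|\phi\|_{L^2}$ and $\|S_c\phi\|_{L^4_xL^\infty_t}\ls\||\p|^{1/4}\phi\|_{L^2}$ of \cite{KPV}. For $N=1$, Bernstein's inequality replaces the first of these. Finally,
\begin{equation}\label{L4}
\|Q_\mu g\|_4\ls N^{-1/8}\mu^{3/8}\|Q_\mu g\|_2 .
\end{equation}
For $N=1$ this is again Bernstein's inequality. For $N\ge2$, restrict to one sign of $\xi$ and apply Cauchy--Schwarz to the convolution defining $(Q_\mu g)^2$. Its domain of integration has measure $O(\mu(\mu/N)^{1/2})$.
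\end{proof}

Put $[F]=\sup_\mu\mu^{-1/2}\|Q_\mu F\|_2$. By duality, $[P_NF]\ls\sup|\iint Ff_0|$, where $f_0$ has frequency $N$ and $\|f_0\|_{X_c}\le1$. Below, $f_0$ always denotes such a test function.

\begin{lemma}
If $F\in L^2(\R^2)$ has frequency $N$, and $K\ge N$, then
\begin{gather}
\|F\|_Y\ls\sum_\mu\mu^{-1/2}\|Q_\mu F\|_2\ls\min\big\{\|F\|_2,\ N^{-1/8}\|F\|_{4/3},\ [F]\log 2K+K^{-100}\|F\|_2\big\},\label{Y1}\\
\|F\|_Y\ls[F]\log2N+\|F\|_{L^2_xL^1_t}.\label{Y2}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{Y1}, place $L_c^{-1}Q_{>1}F$ in $X_c$ and use the dual of \eqref{L4}. This also bounds $T_NF$ by the first term of \eqref{Y2}. We place $L_c^{-1}(1-T_N)F$ in $R_N$. The two $L^2$ terms of that norm are controlled by $\|\mathcal F_tF\|_{L^2_xL^\infty_\tau}\le\|F\|_{L^2_xL^1_t}$.

For the remaining term, it suffices that $\varphi(\xi/2N)(1-\varphi(\tau/C_aN^3))(\tau-c\xi^3)^{-1}$ have its kernel in $L^1_xL^\infty_t$. This norm is scale invariant, so take $N=1$ and write
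\[
\frac1{\tau-c\xi^3}=\frac1\tau+\frac{c\xi^3}{\tau(\tau-c\xi^3)}.
\]
The first term gives a bounded function of $t$ times a Schwartz function of $x$. The second is integrable together with all its $\xi$-derivatives.
\end{proof}

We apply \eqref{Y1} to products, with $K$ the largest frequency. The term $K^{-100}\|F\|_2$ is then negligible by Bernstein's inequality, and we omit it.

\begin{lemma}\label{bil}
Let $f_j$ be normalized, with frequency $N_j$ and dispersion $c_j$. Let $N=\max\{K,N_1,N_2\}$. Then
\[
\|\tilde P_K(f_1f_2)\|_2\ls
\begin{cases}
N^{-1}&\text{if }\min N_j\ll N,\text{ or }c_1c_2<0,\text{ or }(K\ll N\text{ and }c_1\ne c_2),\\
(NK)^{-1/2}&\text{if }2\le K\ll N.
\end{cases}
\]
With $N=\max N_j$, we always have $\|f_1f_2\|_2\ls N^{-1/4}$. This improves to $N^{-1}$ after smooth localization to intervals on which $|c_1\xi_1^2-c_2\xi_2^2|\gtrsim N^2$. If $f_1,f_2\in X_1$, then
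\begin{equation}\label{null}
\|f_2\,\p^2f_1-f_1\p^2f_2\|_2\ls N\|f_1\|_{X_1}\|f_2\|_{X_1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N_1\ge N_2$ and $f_j=g_j+r_j$. Both $\|r_1\|_{L^2_tL^\infty_x}\|f_2\|_{L^\infty_tL^2_x}$ and $\|g_1\|_{L^\infty_xL^2_t}\|r_2\|_{L^2_xL^\infty_t}$ are $O(N_1^{-1})$. By \eqref{transfer}, it remains to consider free waves. The map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,c_1\xi_1^3+c_2\xi_2^3)$ is almost everywhere at most three-to-one, with Jacobian $3|c_1\xi_1^2-c_2\xi_2^2|$. Plancherel's theorem now gives all the claims, except the bound $N^{-1/4}$ for comparable $N_1,N_2$. That one follows from the $L^4$ estimate.
\end{proof}

\begin{lemma}\label{multi}
Let the $f_j$ be normalized, and let $N$ be the largest frequency in each expression.
\begin{enumerate}
\item[(i)] $\|f_1f_2f_3\|_2\ls N_1^{-1}(N_2N_3)^{1/4}$. In particular, $\|f_1f_2f_3\|_2\ls N^{-1/2}$.
\item[(ii)] For noncomparable frequencies, $|\iint f_0f_1f_2f_3|\ls N^{-5/4}$. The bound is $N^{-2}$ if, in addition, no two of the dispersions have ratio $4$.
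\item[(iii)] $|\iint f_0\cdots f_4|\ls N^{-3/4}$. The bound is $N^{-3/2}$ if the frequencies are not comparable, or if two dispersions have opposite signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{Z1}. In a nonzero integral, two frequencies are $\sim N$. Pairing one of them with the smallest gives the first bound in (ii), and (iii) for noncomparable frequencies. For comparable frequencies, (iii) follows from (i) and Lemma \ref{bil}.

For the rest of (ii), say $N_3\ll N$. Let $\zeta_0+\zeta_1+\zeta_2=0$ with $\zeta\ne0$. We claim that no three of the numbers $c_0\zeta_0^2,c_1\zeta_1^2,c_2\zeta_2^2,0$ coincide. Two of the $\zeta_j$ cannot vanish. Two of the $c_j$ agree, say $c_1=c_2$, so equality of the first three numbers would force $\zeta_1=\zeta_2$ and $c_1=4c_0$. This proves the claim.

The four numbers thus split into two pairs with distinct entries. By compactness, after localization to intervals of length $\delta N$, the four functions split into two pairs whose products are $O(N^{-1})$ in $L^2$.
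\end{proof}

We use two conventions throughout.

\emph{Multipliers.} A multiplier has \emph{size} $\omega$ if its inverse Fourier transform is a measure of total variation $O(\omega)$. The corresponding operator is a superposition of products of spatial translates. Our norms are translation invariant, so we may treat it as $\omega$ times a product. All sizes stated below follow by rescaling a smooth symbol.

\emph{Summation.} We split a multilinear term according to its output frequency $N_0$ and input frequencies $N_1,N_2,\dots$, and put $N=\max N_j$ and $M=\min N_j$. The \emph{weight} of a piece is the size of its multiplier, times the Sobolev weight of the output, divided by those of the inputs. Its \emph{cost} is the resulting bound for the piece when the inputs have unit norm. By Cauchy--Schwarz, the pieces can be summed in each of the following cases:
\begin{itemize}
\item the cost is $O(N^{-\epsilon})$ for some $\epsilon>0$;
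\item the frequencies are comparable and the cost is $O(1)$;
\item the term is bilinear and the cost is $O(M^{-\epsilon})$.
\end{itemize}
Pieces with bounded $N$ are harmless, so we take $N$ large.

\section{Well-posedness in $\W_a^0$}

\subsection{Bilinear estimates}
For $a\ne1$, let $E_c$ be the sharp projection onto $\{|\tau-c\xi^3|\le\frac12|1-a||\xi|^3\}$.

\begin{lemma}\label{dy}
Let $(c_0,c_1,c_2)$ be $(a,a,a)$ or a permutation of $(a,1,1)$. Let $f_1,f_2$ be normalized, and measure $F=P_{N_0}(f_1f_2)$ in $Y=Y_{c_0,N_0}$.
\begin{enumerate}
\item[(a)] If $N_1\ll N$ and $c_0=c_2$, then $\|F\|_Y\ls(NM)^{-1}$.
\item[(b)] If $N_1\ll N$ and $c_0\ne c_2$, then $\|F\|_Y\ls N^{-2}\log N$.
\item[(c)] If $N_0\ll N$ and $c_1=c_2$, then $\|\p F\|_Y\ls N^{-3/2}\log2M$ and $\|F\|_Y\ls N^{-1}\log 2M$.
\item[(d)] If $N_0\ll N$ and $c_1\ne c_2$, then $\|F\|_Y\ls D\log2M$, and $\|T_HF\|_2\ls H^{3/2}D$ for $H\ll N$. Here
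\[
D=M^{1/2}N^{-3}+N^{-1}\big(\|E_{c_2}f_1\|_2+\|E_{c_1}f_2\|_2\big)\ls N^{-5/2}.
\]
\item[(e)] For comparable frequencies, $\|F\|_Y\ls N^{-7/4}$ if all $c_j$ agree, and $\|F\|_Y\ls N^{\kappa_a-1}$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\nu$, we split a factor of frequency $\sim N$ as $f\lo+f\hi=Q_{\le\nu}f+Q_{>\nu}f$.

\smallskip\noindent\textbf{Cases (a) and (b).} In (a) with $M=1$, use $\|F\|_2\ls N^{-1}$. Otherwise $|\Phi|\sim N^2M$ in (a), and $|\Phi|\sim N^3$ in (b). Take $\nu\sim\eta N^2M$ and $\nu\sim\eta N^3$, respectively. Put $f_1\lo=T_Hf_1$ and $f_1\hi=f_1-f_1\lo$, where $C_aH^3\sim\nu$.

The product $f_1\lo f_2\lo$ has modulation $\gtrsim\nu$, so it contributes $\nu^{-1/2}N^{-1}$. By duality, $f_1\lo f_2\hi$ contributes
\[
\|f_2\hi\|_2\|f_0f_1\lo\|_2\log N\ls\nu^{-1/2}N^{-1}\log N .
\]
By \eqref{Z2}, $f_1\hi f_2$ contributes $M^{-1/2}\nu^{-1/3}\|\tilde P_M(f_0f_2)\|_2\log N$. This is $O(N^{-7/6}M^{-4/3}\log N)$ in (a), and $O(N^{-2}\log N)$ in (b).

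\smallskip\noindent\textbf{Case (c).} For $g\in L^2(\R^2)$ and $j=1,2$, Lemmas \ref{lin} and \ref{bil} and \eqref{Y2} give
\begin{equation}\label{wg}
[P_M(gf_j)]+\|P_M(gf_j)\|_{L^2_xL^1_t}\ls N^{-1}\|g\|_2,\qquad\|P_M(gf_j)\|_Y\ls N^{-1}\|g\|_2\log2M .
\end{equation}
This holds for any dispersions, and it proves the second claim. For the first, take $\nu\sim\eta N^2M$ if $M\ge2$, and $\nu=N$ if $M=1$. Terms containing some $f_j\hi$ are covered by \eqref{wg}, so assume $f_j=f_j\lo$. If $M\ge2$, then $F$ has modulation $\gtrsim N^2M$ and $\|F\|_2\ls(NM)^{-1/2}$, which suffices.

If $M=1$, put $g_j=\p^{-1}f_j$ and $G=P_1(g_1g_2)$. Then
\[
3c_1\p F=L_{c_0}G+(c_1-c_0)\p^3G-P_1(g_2L_{c_1}g_1+g_1L_{c_1}g_2).
\]
Since $\|L_{c_1}g_j\|_2\ls N^{-1/2}$, the last term is covered by \eqref{wg}. By \eqref{Z1}, $\|G\|_2\ls N^{-9/4}$ and $\|G\|_{L^2_xL^\infty_t}\ls N^{-3/2}$. The time frequency of $G$ is $O(N^2)$. Hence $\|G\|_{R_1}\ls N^{-3/2}+N^{2/3-9/4}\ls N^{-3/2}$, which controls the other two terms.

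\smallskip\noindent\textbf{Case (d).} Take $\nu\sim\eta N^3$. For $f_1\lo f_2\lo$, use \eqref{transfer} and split both frequencies into intervals of length $M$. Each interval interacts with $O(1)$ others. For unit data, each product has $L^2$ norm $O(N^{-1})$. Its time frequency lies in an interval of length $O(N^2M)$ on which $|\tau|\sim N^3$. By Bernstein's inequality in $t$, its image under $L_{c_0}^{-1}P_M$ is $O(M^{1/2}N^{-3})$ in $R_M$. We sum over the intervals by Cauchy--Schwarz.

Next write $f_1\hi=E_{c_2}f_1+f_1'$. Since $\xi_1^3+\xi_2^3=O(N^2M)$, the function $P_M(f_1'f_2\lo)$ has $|\tau|\gtrsim N^3$. Its $L^2$ norm is $O(M^{1/2}N^{-3/2})$, so \eqref{Y1} applies. To $E_{c_2}f_1\cdot f_2\lo$ we apply \eqref{wg}. The product $f_1\lo f_2\hi$ is symmetric. Finally, $P_M(f_1\hi f_2\hi)$ is $O(M^{1/2}N^{-3})$ in $L^1_tL^2_x$, and this norm controls both norms on the right of \eqref{Y2}.

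Each of these terms is either annihilated by $T_H$ or is $O(D)$ in $L^2_xL^1_t$. This gives the bound for $T_HF$.

\smallskip\noindent\textbf{Case (e).} Suppose that $|\Phi|\gtrsim N^3$, as is the case if all $c_j$ agree or $a<1/4$. Let $\nu$ be a small multiple of $N^3$. Then $f_1\lo f_2\lo$ contributes $N^{-3/2}N^{-1/4}$. A term with some $f_j\hi$ is $O(N^{-3/2-1/8})$ in $L^{4/3}$, so it also contributes $N^{-7/4}$.

If $a=1/4$, use $\|F\|_2\ls N^{-1/4}$. If $a>1/4$ and $a\neq1$, then \eqref{phase} shows that $\Phi$ is a product of three pairwise independent linear forms. Hence $\Phi$ and $(\partial_{\xi_1}-\partial_{\xi_2})\Phi=3(c_1\xi_1^2-c_2\xi_2^2)$ have no common zero with $\xi\ne0$. After a finite partition, either $|\Phi|\gtrsim N^3$ or $\|F\|_2\ls N^{-1}$.
\end{proof}

Let $\Pi(u,v)=\sum_{N_2>\delta N_1}u_{N_1}\p v_{N_2}$.

\begin{lemma}\label{quad}
Let $(k,s)\in\W_a$. The map $(f,g)\mapsto\p(fg)$ is bounded from $Z^k_c\times Z^k_c$ to $Y^k_a$ for $c\in\{a,1\}$. If $s\ge-3/4$, then $\Pi$ is bounded from $Z^k_a\times Z^s_1$ to $Y^s_1$. If also $s\le k+1+3d/4$, the same holds for $(u,v)\mapsto uv_x$.
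\end{lemma}

\begin{proof}
Recall that $k\ge\kappa_a\ge-3/4$. For $\p(fg)$, cases (a), (b), (c) and (e) cost, respectively,
\[
M^{-1-k},\qquad N^{-1}M^{-k}\log N,\qquad M^kN^{-2k-3/2}\log2M,\qquad O(N^{\kappa_a-k}).
\]
All of these can be summed.

For $uv_x$, comparable frequencies cost $N^{\kappa_a-k}$, and $N_1\ll N$ costs $M^{-1-k}$. Let $N_0\ll N$. For $a\ne1$ the cost is $M^sN^{-3/2-k-s}\log2M$, which can be summed. This is the only place where $s\ge-3/4$ is used. For $a=1$ we have $k+s\ge0$. The cost is then $N^{-k-s}\le1$ if $M=1$, and $M^{s-1}N^{-1/2-k-s}\log 2M\ls N^{-1/2}\log N$ if $M\ge2$. This covers $\Pi$.

Finally, let $N_2\ll N$. For $a\ne1$ the cost is $N^{s-k-2}M^{1-s}\log N\ls N^{-1/4}\log N$. For $a=1$ it is $N^{s-k-1}M^{-s}$, where either $s>0$ or $k=s=0$.
\end{proof}

\subsection{The direct fixed point}
\begin{proposition}\label{direct}
Theorem \ref{main} holds for $(k,s)\in\W^0_a$.
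\end{proposition}

\begin{proof}
The system is invariant under $(u,v)\mapsto\lambda^2(u,v)(\lambda^3t,\lambda x)$. For $\lambda\le1$ and $k,s\ge-1$, this multiplies the norm of the data by at most $\lambda^{1/2}$. So we may take small data and $T=1$. By Lemma \ref{quad}, the equations
\[
u=\varphi S_au_0+I_a\p(\beta u^2+\gamma v^2),\qquad v=\varphi S_1v_0+\theta I_1(uv_x)
\]
define a polynomial contraction on a small ball of $Z_a^k\times Z_1^s$. Its fixed point is analytic in the data and commutes with spatial translations.

For $H^\infty$ data, the translation orbit of the data is smooth. Hence so is that of the fixed point, and all its $x$-derivatives lie in the same space. Thus $(u,v)$ is an $H^\infty$ solution on $[0,1]$.

Smooth solutions lie in $C^1_tH^\infty\subset L^2_xL^\infty_t$ on bounded intervals. Let $z$ be the difference of two of them with the same data, and put $\|z\|_*=\|z\|_{L^\infty_tL^2_x}+\|z_x\|_{L^\infty_xL^2_t}$ on $[0,T']$. Duhamel's formula and local smoothing give $\|z\|_*\le C(T')^{1/2}\|z\|_*$. Uniqueness follows.
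\end{proof}

\section{Normal form reduction}

Let $\M_m$ be the bilinear operator with symbol $m(\xi_1,\xi_2)$. Then
\begin{equation}\label{NF}
L_{c_0}\M_m(f_1,f_2)=\M_m(L_{c_1}f_1,f_2)+\M_m(f_1,L_{c_2}f_2)+\M_{im\Phi}(f_1,f_2).
\end{equation}

\subsection{The region $\W_a^+$}
Define
\[
B^v(u,v)=\sum_{N_2\le\delta N_1}\M_{\theta\xi_2/\Phi^v}(u_{N_1},v_{N_2}).
\]
For $a=1$ the symbol is $-\theta/(3\xi\xi_1)$. For every $a$, each summand has size $N_1^{-2}(N_2/N_1)^d$, and the whole sum over $N_2$ has size $N_1^{-2}$. Put
\[
\mathcal C(u,v)=-B^v(\p(\beta u^2+\gamma v^2),v)-\theta B^v(u,uv_x)+\theta\Pi(u,B^v(u,v)).
\]
With $v=V+r$, we shall solve
\begin{equation}\label{plus}
\begin{aligned}
u&=\varphi S_au_0+I_a\p(\beta u^2+\gamma v^2),\qquad r=B^v(u,v),\\
V&=\varphi S_1\big(v_0-B^v(u,v)(0)\big)+I_1\big(\theta\Pi(u,V)+\mathcal C(u,v)\big)
\end{aligned}
\end{equation}
for $(u,V,r)\in Z^k_a\times Z^s_1\times\mathcal V^+$. Here $s_0=\min\{s,k+\frac32+d\}$ and
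\[
\|v\|_{\mathcal V^+}=\|v\|_{Z_1^{s_0}}+\big\|N^s\big(\|v_N\|_{L^\infty_tL^2_x}+N^{1/8}\|v_N\|_4\big)\big\|_{\ell^2_N}.
\]
Note that $s_0>\max\{d,k\}$ and $Z^s_1\subset\mathcal V^+\subset C_b(\R;H^s)$.

\subsection{The region $\W_a^-$}
Here $a\ne1$, and
\begin{equation}\label{range}
s\ge-1,\qquad k\le2s+\tfrac32,\qquad k_+\le2+s-s_- .
\end{equation}
We call $(k,s)$ \emph{exceptional} if $s<-3/4$, which forces $a=-1/8$, and \emph{ordinary} otherwise.

If $a<1/4$, let $\mathcal P$ consist of all pairs $(N_1,N_2)\ne(1,1)$. If $a\ge1/4$, let it consist of the pairs with $\min N_j\ll\max N_j$. Writing $H=\max\{N_1,N_2\}$, define
\[
B^u=B^u(v)=\sum_{(N_1,N_2)\in\mathcal P}\M_{\gamma/q}(T_Hv_{N_1},T_Hv_{N_2}),\qquad\mathcal G(v)=\gamma\p(v^2)-L_aB^u(v).
\]
Each multiplier in the sum has size $H^{-2}$. With $u=w+B^u(v)$, we shall solve
\begin{equation}\label{minus}
w=\varphi S_a\big(u_0-B^u(v)(0)\big)+I_a\big(\beta\p(u^2)+\mathcal G(v)\big),\qquad v=\varphi S_1v_0+\theta I_1(uv_x).
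\end{equation}
Choose
\[
(\ell,k')=\begin{cases}(\frac34+k_-,\ k)&\text{in the ordinary case},\\(\frac45,\ k+\frac38)&\text{in the exceptional case},\end{cases}
\qquad\sigma=s-\ell,\qquad s_1=\sigma+\tfrac32 .
\]
Then $\frac34\le\ell<\frac32$, $\ell>k_-$ and $s<s_1\le s+\frac34$. We seek $(w,v)\in\mathcal U\times\mathcal V^-$, where
\[
\|v\|_{\mathcal V^-}=\|v\|_{Z^s_1}+\|L_1v\|_{\Hc},\qquad
\|F\|_\Hc=\big\|\min\{\langle\xi\rangle^\sigma,(\langle\xi\rangle+|\tau|^{1/3})^\sigma\}\widehat F\big\|_2 .
\]
In the ordinary case $\mathcal U=Z^k_a$. In the exceptional case,
\[
\|w\|_{\mathcal U}=\|w\|_{Z^k_a}+\sup_NN^{9/8}\|E_1w_N\|_2 .
\]
By \eqref{I} and \eqref{Z2}, these spaces contain the truncated free waves, and
\begin{equation}\label{IU}
\|I_1F\|_{\mathcal V^-}\ls\|F\|_{Y^s_1}+\|F\|_\Hc,\qquad
\|I_aF\|_{\mathcal U}\ls\min\Big\{\|F\|_{Y_a^{k'}},\ \|F\|_{Y^k_a}+\sup_NN^{-15/8}\|E_1F_N\|_2\Big\}.
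\end{equation}
The definition of $\Hc$ has two direct consequences. If $F$ has frequency $N_0\le N$, then
\begin{equation}\label{H1}
\|F\|_\Hc\ls N^\sigma\|F\|_2+\sum_{N_0\le H\ll N}H^\sigma\|T_HF\|_2 ,
\end{equation}
and the sum may be dropped if $N_0\sim N$. For $K\le H$, since $\sigma>-3$,
\begin{equation}\label{H2}
\|T_HL_1v_K\|_2+H^3\|(1-T_H)v_K\|_2\ls\max\{K^{-\sigma},H^{-\sigma}\}\|L_1v\|_\Hc .
\end{equation}

\begin{lemma}[Null structure]\label{nulllemma}
Let $a=-1/8$ and $\xi_0=-\xi_1-\xi_2-\xi_3$. On each compact subset of $(\R\setminus\{0\})^3$, we have $\mathfrak m=\sum_{0\le i<j\le3}(\xi_i^2-\xi_j^2)\,m_{ij}$ for some $m_{ij}\in C_c^\infty(\R^3)$.
\end{lemma}

\begin{proof}
By a partition of unity the claim is local, and it is clear wherever some $\xi_i^2\ne\xi_j^2$. The remaining points are the multiples of $(1,1,-1)$ and their permutations. There $\mathfrak m=0$, by \eqref{m}, symmetry and homogeneity. Near such a point, $\xi_1^2-\xi_2^2$, $\xi_1^2-\xi_3^2$ and $\xi_1$ are coordinates, and $\mathfrak m$ vanishes when the first two do. Taylor's formula gives the claim.
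\end{proof}

\section{Well-posedness in $\W_a$}

\subsection{Multilinear estimates for the integral terms}

\begin{lemma}\label{C}
For $(k,s)\in\W_a^+$, $\mathcal C$ is a bounded cubic map from $Z^k_a\times\mathcal V^+$ to $Y_1^s$.
\end{lemma}

\begin{proof}
In each term, number the inputs from left to right. We measure the first two with regularity $k$. The third is always $v$.

For comparable frequencies, the multiplier has size $N^{-1}$. We put all inputs in $L^4$, where $v$ has regularity $s$. By \eqref{Y1} the cost is $N^{-3/2-2k}\le1$.

Otherwise we measure $v$ in $Z_1^{s_0}$. The three terms of $\mathcal C$ have weights
\begin{align*}
&N_0^{s-1-d}(N_1N_2)^{-k}N_3^{d-s_0}&&\text{with }N_0\ls\max\{N_1,N_2\},\\
&N_0^{s-2-k}N_2^{-k}N_3^{1-s_0}&&\text{with }N_0\sim N_1,\\
&N_0^sN_1^{-k}N_2^{-1-d-k}N_3^{d-s_0}&&\text{with }N_2\sim N.
\end{align*}
Since $0<s\le k+2+d$ and $s_0>d$, each is $O(N^{1+k_-})$. If $k\ge0$, Lemma \ref{multi}(ii) supplies the factor $N^{-5/4}$. If $k<0$, then $a<1/4$ or $a=1$, and it supplies $N^{-2}$. In both cases the cost is $O(N^{-1/4}\log N)$.
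\end{proof}

In the next four lemmas, $(k,s)\in\W_a^-$.

\begin{lemma}\label{G}
$\mathcal G$ is a bounded quadratic map from $\mathcal V^-$ to $Y_a^{k'}$.
\end{lemma}

\begin{proof}
Pairs outside $\mathcal P$ with $N$ large occur only for $a\ge1/4$. By Lemma \ref{dy}(c),(e), they cost $M^kN^{-2s-3/2}\log2M$ or $N^{k+\kappa_a-2s}$. These can be summed, since $2s\ge k+\kappa_a$ and $k\ge0$.

For a pair in $\mathcal P$, \eqref{NF} shows that the term $\gamma\p(T_Hv_{N_1}T_Hv_{N_2})$ cancels. Each remaining term contains one of the two functions in \eqref{H2}. After relabeling, it is a superposition of terms $N_1^{-s}P_{N_0}(f_1g)$. Here $f_1$ is normalized with dispersion $1$, the function $g$ has frequency $N_2$, and $\|g\|_2\ls H^{-2}\max\{N_2^{-\sigma},H^{-\sigma}\}$. One of $N_1,N_2$ equals $H\sim N$, so
\[
N_1^{-s}\|g\|_2\ls N^{-2+\ell-s+s_-}.
\]
Suppose that the frequencies are not comparable, or that $(k,s)$ is exceptional. Then $\|\tilde P_{N_2}(f_0f_1)\|_2\ls N^{-1}$, so the cost is $O(N^e\log N)$ with $e=(k')_+-3+\ell-s+s_-$. By \eqref{range},
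\[
e\le-\tfrac14\ \text{ if }s\ge0,\qquad e\le\ell-\tfrac32<0\ \text{ if }-\tfrac34\le s<0,\qquad e\le-\tfrac15\ \text{ if }s<-\tfrac34 .
\]
In the remaining case, we use $\|f_1g\|_{4/3}\ls N^{-1/8}\|g\|_2$ in \eqref{Y1}. The cost is $N^{k-2s-9/4+\ell}=N^{k_+-2s-3/2}\le1$, and the factor $f_1$ provides the square summability.
\end{proof}

\begin{lemma}\label{uu}
$(w,v)\mapsto I_a\p\big((w+B^u)^2\big)$ is a bounded polynomial map from $\mathcal U\times\mathcal V^-$ to $\mathcal U$.
\end{lemma}

\begin{proof}
\textbf{The term $\p(w^2)$.} By Lemma \ref{quad}, only the extra norm of the exceptional case needs attention. Pieces with $N_0\ll N$ cost $M^{k'}N^{-2k-3/2}\log2M$ in $Y_a^{k'}$. This can be summed for either sign of $k'$.

For the other pieces we claim that $\|E_1P_{N_0}(f_1f_2)\|_2\ls N^{-1}$. The supremum in \eqref{IU} then costs $N^{-15/8}(N_1N_2)^{-k}\le N^{-3/8}$. For noncomparable frequencies the claim follows from Lemma \ref{bil}. For comparable ones, split the modulations at a small multiple of $N^3$. Since $a<0$, the function $P_{N_0}(f_1\lo f_2\lo)$ has Fourier support in $\{\tau\xi<0\}$, so $E_1$ annihilates it. The other terms are $O(N^{-3/2}N^{1/2})$ in $L^2$.

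\smallskip\noindent\textbf{The term $\p(wB^u)$.} Let $w$ have frequency $N_1$, and let $N_2\ge N_3$. By \eqref{range}, the weight for $Y^k_a$ is
\[
N_0^{k+1}N_1^{-k}N_2^{-2-s}N_3^{-s}\le N_0^{k+1}N_1^{-k}N_2^{-k_+}\ls N .
\]
In the ordinary case, noncomparable frequencies cost $N^{-1/4}\log N$ by Lemma \ref{multi}(ii). Comparable ones cost $N^{-3/2-2s}\le1$ by the $L^4$ bound. In the exceptional case the quadrilinear integral is always $O(N^{-2})$, since for comparable frequencies we can pair dispersions of opposite signs. The cost in $Y_a^{k'}$ is then $N^{-5/8}\log N$.

\smallskip\noindent\textbf{The term $\p((B^u)^2)$.} Let $N_1\ge N_2$ and $N_1\ge N_3\ge N_4$, so that $N_1\sim N$. The weight for $Y_a^k$ is
\[
N_0^{k+1}(N_1N_3)^{-2-s}(N_2N_4)^{-s}\ls N .
\]
If the frequencies are not comparable, or $(k,s)$ is exceptional, Lemma \ref{multi}(iii) gives the cost $O(N^{-1/8}\log N)$ in $Y_a^{k'}$. Otherwise the weight is $N^{k-3-4s}\le1$, and the cost is $O(N^{-3/4}\log N)$.
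\end{proof}

\begin{lemma}\label{wv}
$\|wv_x\|_{Y^s_1}+\|wv_x\|_\Hc\ls\|w\|_{\mathcal U}\|v\|_{\mathcal V^-}$.
\end{lemma}

\begin{proof}
Consider the first term of \eqref{H1}. If the frequencies are not comparable, or $a<0$, Lemma \ref{bil} gives the cost $N^{\sigma-1}N_1^{-k}N_2^{1-s}\ls N^{k_--\ell}$. Otherwise the cost is $N^{3/4-k-\ell}\le1$.

The proof of Lemma \ref{quad} bounds the $Y^s_1$ norm unless $N_0\ll N$. In that case, Lemma \ref{dy}(d) shows that both the $Y_1^s$ norm and the sum in \eqref{H1} cost at most
\[
\max_{M\le H\le N}H^{s_1}N^{1-k-s}D\log N .
\]
In the ordinary case this is $O((N^{-3/2-k-s}+N^{-k-\ell})\log N)$, which suffices because $k>s\ge-3/4$.

In the exceptional case, the extra norms give $\|E_1w_{N_1}\|_2\ls N^{-9/8}$ and $\|E_av_{N_2}\|_2\ls N^{-3-\sigma}$. Therefore
\[
N^{1-k-s}D\ls M^{1/2}N^{-2-k-s}+N^{-9/8-s}+N^{-11/5-k-s}.
\]
Here $s_1=s+\frac7{10}\in(-\frac12,0)$, so the cost is $O((N^{-4/5-k}+N^{-1/8})\log N)=O(N^{-1/20}\log N)$.
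\end{proof}

\begin{lemma}\label{vvv}
$v\mapsto B^u(v)v_x$ is a bounded cubic map from $Z_1^s$ to $Y^s_1\cap\Hc$.
\end{lemma}

\begin{proof}
Let $N_1\ge N_2$ be the frequencies inside $B^u$. A piece is a superposition of terms $\omega P_{N_0}(f_1f_2f_3)$, with all dispersions equal to $1$ and
\[
\omega=N_1^{-2-s}N_2^{-s}N_3^{1-s}\ls N^{1-s}.
\]
By Lemma \ref{multi}(i), the first term of \eqref{H1} costs $N^{1/2-\ell}\le N^{-1/4}$. Let $\Gamma=\sup_{f_0}|\iint f_0f_1f_2f_3|$. The $Y^s_1$ norm and the sum in \eqref{H1} cost at most
\begin{equation}\label{cost}
\max_{N_0\le H\le N}H^{s_1}\omega\,\Gamma\log N .
\end{equation}

\noindent\textbf{Case A: noncomparable frequencies.} Here $\Gamma\ls N^{-2}$, so \eqref{cost} is $O((N^{-1-s}+N^{-1/4})\log N)$. This suffices if $s>-1$.

If $s=-1$, then \eqref{cost} equals $N_0^{-3/10}(N_2/N_1)N_3^2\,\Gamma\log N$. Put $\epsilon=1/100$. We gain a power of $N$ unless $N_0\le N^\epsilon$, $N_3\ge N^{1-\epsilon}$ and $N_2\ge N^{-\epsilon}N_1$. In that event $N_1\sim N$, and on $\sum\xi_j=0$ we have
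\[
\Big|\sum_{j=0}^3\xi_j^3\Big|=3\prod_{j=1}^3|\xi_0+\xi_j|\gtrsim N^{3-2\epsilon}.
\]
Split all four modulations at $\nu\sim N^{3-3\epsilon}$. Each nonzero term has a factor that is $O(\nu^{-1/2})$ in $L^2$.

If this factor is an input, Lemma \ref{multi}(i) bounds the term by $N^{-9/4+3\epsilon}$. If it is the test function, we put it in $L^2_tL^\infty_x$. Three numbers with zero sum cannot have the same nonzero absolute value. So, after a finite partition, the product of two of the inputs is $O(N^{-1})$ in $L^2$. With the third in $L^\infty_tL^2_x$, the term is $O(N^{-5/2+2\epsilon})$. Hence $\Gamma\ls N^{-17/8}$, which suffices.

\smallskip\noindent\textbf{Case B: comparable frequencies.} Only the $Y_1^s$ norm remains. In the ordinary case, the $L^4$ bound gives the cost $N^{-3/2-2s}\le1$.

In the exceptional case, split $v_{N_j}$ at modulation $N_j^3$. If some input has high modulation, then $\Gamma\ls N^{-3/2}N^{-1/2}$ and the cost is $O(N^{-1}\log N)$. On the low-modulation parts, $T_H$ is the identity. The set of comparable quadruples is invariant under permutations of $(N_1,N_2,N_3)$, and all inputs come from the same function $v$. In the sum over this set, we may therefore replace the symbol $\xi_3/q(\xi_1,\xi_2)$ by $\mathfrak m$. By Lemma \ref{nulllemma} and homogeneity,
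\[
\mathfrak m=N^{-3}\sum_{i<j}(\xi_i^2-\xi_j^2)\,m_{ij}(\xi_1/N,\xi_2/N,\xi_3/N).
\]
Apply \eqref{null} to the pair $(f_i,f_j)$, and the $L^4$ bound to the other two factors. The cost is
\[
N^{-2s}\cdot N^{-3}\cdot N\cdot N^{-1/4}\log N\le N^{-1/4}\log N.\qedhere
\]
\end{proof}

\subsection{Boundary terms}

\begin{lemma}\label{Bv}
For $(k,s)\in\W^+_a$, the operator $B^v$ is bounded from $H^k\times H^s$ to $H^s$, and from $Z^k_a\times\mathcal V^+$ to $\mathcal V^+$.
\end{lemma}

\begin{proof}
For the norms of regularity $s$, put the low-frequency factor in $L^\infty$. The cost is $N^{s-k-2-d}M^{d+1/2-s}$. This is a negative power of $M$ or better if $s>d+\frac12$, and is at most $N^{-3/2-k}$ otherwise.

Next let $f_1,f_2$ be normalized, with $N_2\ll N_1$. Then $\|f_1f_2\|_{L^2_xL^\infty_t}\ls N^{1/2}$ and $\|f_1f_2\|_2\ls N^{-1}$. For $H\ge N$, \eqref{Z2} and Bernstein's inequality give
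\[
\|(1-T_{2H})(f_1f_2)\|_2\ls M^{1/2}\big(\|(1-T_H)f_1\|_2+\|(1-T_H)f_2\|_2\big)\ls H^{-1}.
\]
Thus $\|P_{N_0}(f_1f_2)\|_{R_{N_0}}\ls N^{1/2}$. The cost in $Z_1^{s_0}$ is $N^{s_0-k-3/2-d}M^{d-s_0}\le M^{d-s_0}$.
\end{proof}

\begin{lemma}\label{Bu}
For $(k,s)\in\W_a^-$, $B^u$ is a bounded quadratic map from $Z^s_1$ to $C_b(\R;H^k)$.
\end{lemma}

\begin{proof}
Let $N_1\ge N_2$ and use Bernstein's inequality. If $N_0\sim N_1$, the cost is $N^{k-s-2}N_2^{1/2-s}$. By \eqref{range}, its sum over $N_2\le N$ is bounded unless $(k,s)=(\frac52,\frac12)$. If $N_0\ll N_1\sim N_2$, the cost is $N_0^{k+1/2}N^{-2-2s}$. Its sum over $N_0\le N$ is bounded unless $(k,s)=(-\frac12,-1)$. Neither point lies in $\W_a$. The sum over $N$ is handled by orthogonality in the first case, and by Cauchy--Schwarz in the second.
\end{proof}

\subsection{Local well-posedness in $\W_a$}

\begin{proof}[Proof of Theorem \ref{main}]
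By Proposition \ref{direct}, we may assume $(k,s)\in\W_a^\pm$. As before, we take small data and $T=1$. For \eqref{plus} we use Lemmas \ref{quad}, \ref{C} and \ref{Bv}. For \eqref{minus} we use \eqref{IU}, Lemmas \ref{G}--\ref{vvv} and Lemma \ref{Bu}. In each case the right side is a bounded linear function of the data, plus a bounded polynomial in the unknowns with no terms of degree less than two.

The contraction principle therefore gives $(u,v)\in C_b(\R;H^k\times H^s)$, which depends analytically on the data and attains them at $t=0$. For $H^\infty$ data, the translation argument of Proposition \ref{direct} shows that all unknowns are smooth in $x$. All dyadic series then converge to the corresponding products.

It remains to recover \eqref{HS} on $[0,1]$ for such data. For \eqref{minus}, this is immediate from the definition of $\mathcal G$. For \eqref{plus}, the first equation of \eqref{HS} holds by construction. The operator $B^v(u(t),\cdot)$ has norm less than $1$ on $H^s$, so $v=(1-B^v(u,\cdot))^{-1}V$ lies in $C^1([0,1];H^s)$. By \eqref{NF}, the defect $z=L_1v-\theta uv_x$ satisfies $z=B^v(u,z)$. Hence $z=0$.
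\end{proof}

\subsection{Global well-posedness}
\begin{proof}[Proof of Corollary \ref{gwp}]
Smooth solutions with real data are real, and they conserve $\int(\theta u^2-2\gamma v^2)\,dx$. By continuity, so does the flow in $L^2\times L^2$. This quantity controls the norm, so Theorem \ref{main} can be iterated with a fixed time step.
\end{proof}

\section{Ill-posedness}

We test the Picard iterates, following \cite{B97,Tz}. For $a\neq1$, the necessity of the inequalities defining $\W_a$ is already in \cite{D}, and we include short proofs for completeness. The removed points and the case $a=1$ are not treated there.

Apply Theorem \ref{main} at $(1,1)\in\W_a$ and rescale. For $\phi\in H^\infty\times H^\infty$ and any $T$, the solution with data $\varepsilon\phi$ then exists on $[0,T]$ for small $\varepsilon$, and is analytic in $\varepsilon$. Consequently, if the flow has a $C^n$ extension, the $n$th Picard iterate is bounded on $H^k\times H^s$, uniformly for $t\le T$. So is its polarization.

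\begin{lemma}\label{second}
Suppose that the flow has a $C^2$ extension. Then $(k,s)$ satisfies all the conditions defining $\W_a$, except possibly $k\ge-3/4$ and, when $a\ne-1/8$, $s\ge-3/4$.
\end{lemma}

\begin{proof}
Up to constants and the free flow, the coupling terms in the second iterate have symbol $m\int_0^te^{it'\Phi}dt'$. Here $(m,\Phi)=(\xi,\Phi^u)$ or $(\xi_2,\Phi^v)$. Take inputs with nonnegative Fourier transforms, and consider a region where $m$ has constant sign.

If $|\Phi|\ls1$ there, fix a small $t$ and take real parts. If $\Phi$ has constant sign and $T|\Phi|\ge1$, average the imaginary part over $t\in[0,T]$, which gives
\[
\frac m\Phi\Big(1-\frac{\sin T\Phi}{T\Phi}\Big).
\]
In both cases, the operator with symbol $|m|/\langle\Phi\rangle$ must obey the same bound on these inputs.

First let $\hat\phi_j=\mathbf 1_{[\zeta_j,\zeta_j+h]}$. Then $h^{1/2}|m|\langle\Phi\rangle^{-1}$, multiplied by the ratio of the Sobolev weights, must stay bounded as $N\to\infty$. This gives the table below. In it, $\zeta^*$ is a zero of the relevant phase whose entries, and their sum, are nonzero. It exists by \eqref{phase}, and it is a double zero when $a=1/4$.
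\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$a$&Term&$(\zeta_1,\zeta_2)$&$h$&$|m|/\langle\Phi\rangle$&Conclusion\\\hline
any&$uv_x$&$(N,1)$&$1$&$N^{-2-d}$&$s\le k+2+d$\\
$a\ne1$&$\p(v^2)$&$(N,1)$&$1$&$N^{-2}$&$s\ge k-2$\\
$a<\frac14$&$\p(v^2)$&$(N,N)$&$N$&$N^{-2}$&$2s\ge k-\frac32$\\
$a<\frac14$&$\p(v^2)$&$(N+1,-N)$&$1$&$N^{-2}$&$s\ge-1$\\
$\frac14\le a\ne1$&$\p(v^2)$&$N\zeta^*$&$N^{2\kappa_a-2}$&$N$&$2s\ge k+\kappa_a$\\
$\frac14\le a\ne1$&$uv_x$&$N\zeta^*$&$N^{2\kappa_a-2}$&$N$&$k\ge\kappa_a$\\
$a=1$&$\p(v^2)$&$(N,0)$&$N^{-2}$&$N$&$s\ge k$\\
$a=1$&$uv_x$&$(N,-N)$&$N^{-2}$&$N$&$s\ge-k$\\\hline
\end{tabular}
\end{center}

For the removed points, let $a<1/4$ and consider $\p(v^2)$. At $(\frac52,\frac12)$, take
\[
\hat\phi_1=N^{-1}\mathbf 1_{[N,2N]},\qquad\hat\phi_2=\xi^{-1}\mathbf 1_{[1,N/4]} .
\]
The product of their $H^{1/2}$ norms is $\sim(\log N)^{1/2}$. On $[3N/2,2N]$, the Fourier transform of the output is $\gtrsim N^{-3}\log N$. Its $H^{5/2}$ norm is thus $\gtrsim\log N$, a contradiction.

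At $(-\frac12,-1)$, take $\hat\phi_1=N^{1/2}\mathbf 1_{[N,2N]}$ and $\hat\phi_2=N^{1/2}\mathbf 1_{[-2N,-N]}$. These are bounded in $H^{-1}$. On $[1,N/2]$, the Fourier transform of the output is $\gtrsim1$. Its $H^{-1/2}$ norm is thus $\gtrsim(\log N)^{1/2}$, again a contradiction.
\end{proof}

\begin{lemma}\label{third}
Suppose that the flow has a $C^3$ extension. Then $k\ge-3/4$. If $a<1/4$ and $a\ne-1/8$, then also $s\ge-3/4$.
\end{lemma}

\begin{proof}
Let $h=N^{-1/2}$ and $\hat\phi=\mathbf 1_{[N,N+h]}+\mathbf 1_{[-N+h,-N+2h]}$. For $a<1/4$ and data $(0,\phi)$, the third iterate of $v$ has profile equal to a nonzero constant times
\[
\int_{\xi_1+\xi_2+\xi_3=\xi}\frac{\xi_3}{q(\xi_1,\xi_2)}\int_0^t\big(e^{it'\Theta}-e^{it'\Psi}\big)\,dt'\prod_{j=1}^3\hat\phi(\xi_j),
\]
where $\Theta=-3(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$ and $\Psi=-(\xi_1+\xi_2)q(\xi,-\xi_3)$.

For $\xi=N+O(h)$, two of the $\xi_j$ are near $N$ and one is near $-N$. Moreover $|\xi_1+\xi_2|\ge h$. Hence $|\Theta|\ls1$ and $|\Psi|\gtrsim N^{3/2}$, so the term containing $\Psi$ is $O(N^{-5/2}h^2)$. In the other term we may symmetrize the symbol, which becomes $N^{-1}(\mathfrak m(1,1,-1)+o(1))$.

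Let $a\ne-1/8$ and fix a small $t>0$. By \eqref{m}, the profile has modulus $\gtrsim N^{-1}h^2$ on an interval of length $\sim h$. Boundedness gives $N^{s-1}h^{5/2}\ls N^{3s}h^{3/2}$, that is, $s\ge-3/4$.

For any $a$ and data $(\phi,0)$, the same formula holds for $u$, with symbol $\xi/(\xi_1\xi_2)$ and phases $a\Theta$ and $-3a\xi\xi_3(\xi_1+\xi_2)$. The symmetrized symbol $\xi^2/(3\xi_1\xi_2\xi_3)$ is $-(1+o(1))/(3N)$. Hence $k\ge-3/4$.
\end{proof}

Lemmas \ref{second} and \ref{third} prove Theorem \ref{ill}.

\end{document}
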